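# The random-order ratio of Greedy Follow-the-Predictions is exactly 1 + ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Boyar, Favrholdt and Larsen studied online minimum spanning trees with weight predictions. They showed that the random-order ratio of their algorithm GFtP lies between $1+\varepsilon$ and $1+(1+\ln 2)\varepsilon$, where $\varepsilon$ is the normalized prediction error, and asked for its exact value. We prove that it is $1+\varepsilon$. Our bound holds for all matroids and for a smaller error measure, under which GFtP is optimal among all online algorithms. We also prove an exponential tail bound and determine the exact ratio for biased arrival orders. Under the original error measure, no algorithm can reduce the coefficient of $\varepsilon$ below $0.6927$.

## 1. Introduction

### The problem

An algorithm is given a connected graph on $n$ vertices and a predicted weight $p(e)$ for every edge. The true weights $w(e)$ are fixed in advance and revealed one at a time. When its weight is revealed, an edge must be irrevocably accepted or rejected. The accepted edges must form a spanning tree.

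Let $\mathrm{OPT}$ be the minimum true weight of a spanning tree. The error $\eta$ is the sum of the $n-1$ largest values of $|w(e)-p(e)|$. For positive weights, the normalized error is $\varepsilon=\eta/\mathrm{OPT}$. The random-order ratio $\mathrm{ROR}(\varepsilon)$ of an algorithm is the infimum of all $c$ such that, in uniformly random order, its expected cost is at most $c\cdot\mathrm{OPT}+O(1)$ on all instances with normalized error $\varepsilon$.

### Previous results

Berg, Boyar, Favrholdt and Larsen [1] introduced this problem. They proved that in adversarial order the best deterministic ratio is $1+2\varepsilon$. Their main random-order result concerns the algorithm Greedy Follow-the-Predictions (GFtP, recalled in Section 2):

$$1+\varepsilon\;\le\;\mathrm{ROR}_{\mathrm{GFtP}}(\varepsilon)\;\le\;1+(1+\ln2)\,\varepsilon\approx1+1.693\,\varepsilon .$$

Determining this ratio is their first open problem. To my knowledge, their upper bound is the best previously known for any algorithm.

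Work on secretary problems with predictions, including the recent matroid results of [2], concerns maximization under relative errors, with no obligation to output a basis. It does not improve the bound above.

### New results

We allow any matroid $M$ of rank $r\ge1$, with bases in place of spanning trees. For graphs, $r=n-1$. We strengthen the setting in two further ways.

**A smaller error measure.** Let $T_0$ be the $p$-minimum basis from which GFtP starts, and let $T^*$ be any $w$-minimum basis. Writing $x^+=\max(x,0)$, put

$$d(e)=\begin{cases}(p(e)-w(e))^+ & e\in T^*,\\ (w(e)-p(e))^+ & e\in T_0\setminus T^*,\\ 0&\text{otherwise.}\end{cases}$$

Let $\eta^*$ be the sum of the $r$ largest values of $d$. Then $\eta^*\le\eta$. The gap can be arbitrarily large, since $\eta^*$ ignores all errors outside $T_0\cup T^*$.

**Biased orders.** For $\rho\ge1$, call an arrival process *$\rho$-balanced* if, given any history, each unseen element is at most $\rho$ times as likely to arrive next as any other. An adversary may choose these probabilities adaptively. Uniformly random order is the case $\rho=1$. Throughout,

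$$\gamma=\frac{2\rho}{\rho+1}\in[1,2).$$

**Theorem 1.** For every matroid of rank $r\ge 1$, all real weights $p,w$, and every $\rho$-balanced arrival process,

$$\mathbb E[\mathrm{GFtP}]\le \mathrm{OPT}+\gamma\,\eta^* .$$

Moreover, for every $\lambda>0$,

$$\Pr\big[\mathrm{GFtP}>\mathrm{OPT}+(\gamma+\lambda)\eta^*\big]\le \exp(-\lambda^2r/2).$$

In particular, in uniformly random order, $\mathbb E[\mathrm{GFtP}]\le\mathrm{OPT}+\eta$.

Call a possibly randomized algorithm *$\eta^*$-bounded* if, for each fixed graph, predictions and arrival distribution, its expected cost is at most some finite function of $\mathrm{OPT}$ and $\eta^*$. Every algorithm with a guarantee in terms of $\eta^*$ has this property.

**Theorem 2.** Fix $\rho\ge1$ and $\varepsilon>0$. There is a sequence of instances on simple graphs, with positive weights and $\rho$-balanced arrivals, such that $\eta=\eta^*=\varepsilon\cdot\mathrm{OPT}$ and $\mathrm{OPT}\to\infty$, and on which every $\eta^*$-bounded algorithm has expected cost at least $(1+\gamma\varepsilon-o(1))\,\mathrm{OPT}$.

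So GFtP is optimal among all online algorithms with respect to $\eta^*$, simultaneously for every $\rho$. Since GFtP is itself $\eta^*$-bounded, the two theorems also solve the open problem of [1].

**Corollary.** For every $\varepsilon\ge0$,

$$\boxed{\mathrm{ROR}_{\mathrm{GFtP}}(\varepsilon)=1+\varepsilon .}$$

Its exact ratio over $\rho$-balanced orders is $1+\frac{2\rho}{\rho+1}\varepsilon$, which tends to the adversarial ratio $1+2\varepsilon$ as $\rho\to\infty$.

Finally, we bound what any algorithm can achieve under the original measure $\eta$.

**Theorem 3.** Suppose a possibly randomized algorithm has expected cost at most $\mathrm{OPT}+c\,\eta$ on all simple graphs with positive weights.

- **(a)** If this holds in uniformly random order, then $c>0.6927$.
- **(b)** If this holds in every fixed order, then $c\ge 9/8$.

By (b), internal randomization alone cannot achieve the coefficient $1$.

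### Method and credit

The analysis in [1] charges each step zero, one or two prediction errors, and bounds the number of steps charged twice. We use a potential function to show that the uncharged steps fully compensate for the doubly charged ones. The potential contains the optimum of the remaining problem under suitably clipped weights.

Tracking a residual optimum through an inequality like Lemma 4(c) is familiar from matroid prophet inequalities [5, 7]. Writing a sum of $r$ largest values by means of a threshold is standard [8]. The invariant (1) below is a form of Lemma 3 of [1], and Theorem 2 uses a graph from [1].

## 2. Preliminaries

Let $N$ be a matroid with weights $c$, and let $\mu_c(N)$ be the minimum weight of a basis. For a set $S$, write $c(S)=\sum_{e\in S}c(e)$ and $S_{\le z}=\{e\in S:c(e)\le z\}$. We use the standard greedy criterion: a basis $B$ is $c$-minimum if and only if $B_{\le z}$ spans $E(N)_{\le z}$ for every $z$.

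The *bottleneck* of a non-loop $e$ is

$$\beta_c(e)=\min\{z: e\in\operatorname{span}(E(N)_{\le z})\}.$$

Clearly $\beta_c(e)\le c(e)$.

**Lemma 4.** Let $B$ be a $c$-minimum basis of $N$ and let $e$ be a non-loop. If $e\in B$, put $g=e$. Otherwise, let $g$ be a heaviest element of $B$ on the fundamental circuit of $e$.

- **(a)** $\beta_c(e)=c(g)$.
- **(b)** $B-g$ is a $c$-minimum basis of $N/e$. Hence $\mu_c(N/e)=\mu_c(N)-\beta_c(e)$.
- **(c)** Every basis $B'$ satisfies $\sum_{f\in B'}\beta_c(f)\ge\mu_c(N)$.
- **(d)** If $c'\le c+\tau$ pointwise, then $\beta_{c'}(e)\le\beta_c(e)+\tau$.

*Proof.* (a) The sets $E(N)_{\le z}$ and $B_{\le z}$ have the same span, and $B_{\le z}$ spans $e$ exactly when $z\ge c(g)$.

(b) The set $B-g$ is a basis of $N/e$. If $z<c(g)$, then $(B-g)_{\le z}=B_{\le z}$. If $z\ge c(g)$, then $(B-g)_{\le z}+e$ spans $g$, and therefore spans $B_{\le z}$. In both cases the greedy criterion holds in $N/e$.

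(c) The set $\{f\in B':\beta_c(f)\le z\}$ is independent and spanned by $B_{\le z}$, so it has at most $|B_{\le z}|$ elements. Thus the $i$-th smallest bottleneck in $B'$ is at least the $i$-th smallest weight in $B$. Sum over $i$.

(d) Every element with $c\le z$ has $c'\le z+\tau$. ∎

### The algorithm GFtP

Let $A$ be the set of accepted elements and $U$ the set of unseen elements. GFtP maintains a set $T\subseteq U$ such that $A\cup T$ is a basis of $M$. Initially $T=T_0$. When $e$ arrives, it acts as follows.

1. If $e\in T$, accept $e$ and remove it from $T$.
2. Otherwise, let $C$ be the circuit in $A\cup T\cup\{e\}$. If $C\cap T=\emptyset$, reject $e$.
3. Otherwise, let $g$ maximize $p$ on $C\cap T$. If $w(e)\le p(g)$, accept $e$ and remove $g$ from $T$. If not, reject $e$.

For graphs this is Algorithm 2 of [1], whose current tree is our $A\cup T$.

The *residual matroid* is $N=(M/A)|U$. Accepting $e$ replaces $N$ by $N/e$, and rejecting $e$ deletes it from $N$. At all times,

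$$T\text{ is a }p\text{-minimum basis of }N. \tag{1}$$

Indeed, acceptances preserve (1) by Lemma 4(b), and rejections delete elements outside $T$.

From now on, bottlenecks are taken in the current $N$. Call $e\in U$ *acceptable* if GFtP would accept it were it to arrive next. By (1) and Lemma 4(a), the acceptable elements are the elements of $T$ and the non-loops $e$ with $w(e)\le\beta_p(e)$.

## 3. Proof of Theorem 1

Let $\tau\ge0$ be the $r$-th largest value of $d$. Then

$$\eta^*=r\tau+\sum_e(d(e)-\tau)^+. \tag{2}$$

For the analysis only, define the *clipped weight* and the *excess* of an element by

$$u(e)=\max\{p(e)-\tau,\ \min\{w(e),p(e)\}\},\qquad h(e)=(w(e)-p(e)-\tau)^+ .$$

Pointwise, we have

$$p-\tau\le u\le p,\qquad u\ge\min\{w,p\},\qquad w-h=\min\{w,p+\tau\}\le u+\tau. \tag{3}$$

The potential is

$$\Phi=w(A)+\mu_u(N)+h(T).$$

Its final value is the cost of GFtP.

### Step 1: the initial potential

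For every element $e$,

$$u(e)+h(e)-w(e)\le(p(e)-w(e)-\tau)^+ .$$

If $w(e)\le p(e)$, this is an equality. If $w(e)>p(e)$, then $u(e)=p(e)$ and the left side is at most $0$.

Apply this inequality on $T^*$, and note that $h=(d-\tau)^+$ on $T_0\setminus T^*$. Since $h\ge0$, the initial potential satisfies

$$
\begin{aligned}
\Phi_0&\le u(T^*)+h(T^*)+h(T_0\setminus T^*)\\
&\le \mathrm{OPT}+\sum_e(d(e)-\tau)^+\\
&=\mathrm{OPT}+\eta^*-r\tau ,
\end{aligned}\tag{4}
$$

where the last line uses (2).

### Step 2: rejections do not change the potential

Fix a state of the algorithm. Let $O$ be the $u$-minimum basis of $N$ found by the greedy algorithm, with ties broken first in favor of $T$ and then by a fixed order.

**Lemma 5.** Every $f\in O\setminus T$ satisfies $w(f)\le u(f)<\beta_p(f)$. In particular, all elements of $O$ are acceptable.

*Proof.* Let $S=\{g\in T:p(g)\le u(f)\}$. Since $u\le p$ and ties favor $T$, the greedy algorithm examines all of $S$ before $f$. It selects $f$, so $S$ does not span $f$.

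By (1), $S$ spans all elements of $N$ with predicted weight at most $u(f)$. Hence $u(f)<\beta_p(f)\le p(f)$. Together with $u(f)\ge\min\{w(f),p(f)\}$, this forces $w(f)\le u(f)$. ∎

A rejected element therefore lies outside $O\cup T$. Deleting it changes none of $w(A)$, $\mu_u(N)$ and $h(T)$.

### Step 3: charging the acceptances

For $e\in T$, put $s(e)=u(e)-\beta_u(e)$. By (1), (3) and Lemma 4(a,d),

$$\beta_u(e)\le u(e)\le p(e)=\beta_p(e)\le\beta_u(e)+\tau ,$$

so $0\le s(e)\le\tau$. Give each acceptable element the *charge*

$$D(e)=\begin{cases}\tau+s(e)& e\in T,\\ 0& e\in O\setminus T,\\ \tau&\text{otherwise.}\end{cases}$$

All charges lie in $[0,2\tau]$.

**Lemma 6.** Accepting $e$ increases $\Phi$ by at most $D(e)$.

*Proof.* By Lemma 4(b), the increase is $w(e)-\beta_u(e)-h(g)$, where $g$ is the element that leaves $T$.

If $e\in T$, then $g=e$. By (3), the increase is at most $u(e)+\tau-\beta_u(e)=\tau+s(e)$.

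If $e\in O\setminus T$, then $\beta_u(e)=u(e)\ge w(e)$ by Lemmas 4(a) and 5. The increase is at most $0$.

In the remaining case, $e$ is acceptable and outside $T$, so $w(e)\le\beta_p(e)\le\beta_u(e)+\tau$. The increase is at most $\tau$. ∎

The next lemma says that the uncharged elements of $O\setminus T$ pay for all the surcharges $s(e)$.

**Lemma 7.** $\displaystyle\sum_{e\in T}s(e)\le\tau\,|O\setminus T|$.

*Proof.* Using Lemma 4(c), then (3), then (1),

$$
\begin{aligned}
\sum_{e\in T}s(e)&\le u(T)-u(O)=u(T\setminus O)-u(O\setminus T)\\
&\le p(T\setminus O)-p(O\setminus T)+\tau|O\setminus T|\\
&\le\tau|O\setminus T|. \qquad ∎
\end{aligned}
$$

**Lemma 8.** Given any history, and given that the next element is accepted, its expected charge is at most $\gamma\tau$.

*Proof.* Let $\pi$ be the distribution of the next element, and let $\pi_0=\min_{e\in U}\pi(e)$. Then $\pi_0\le\pi\le\rho\pi_0$. We must show that the sum of $\pi(e)(D(e)-\gamma\tau)$ over acceptable $e$ is at most $0$.

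For $e\in T$, the bounds $s(e)\le\tau$ and $\gamma\ge1$ give

$$D(e)-\gamma\tau=s(e)-(\gamma-1)\tau\le(2-\gamma)s(e).$$

Since $\rho(2-\gamma)=\gamma$, Lemma 7 shows that $T$ contributes at most $\pi_0\gamma\tau|O\setminus T|$ to the sum.

The elements of $O\setminus T$ are all acceptable by Lemma 5. They contribute at most $-\pi_0\gamma\tau|O\setminus T|$.

Every other acceptable element contributes $\pi(e)(1-\gamma)\tau\le0$. ∎

### Step 4: summing the charges

There are exactly $r$ acceptances. Let $D_1,\dots,D_r$ be their charges. By (4), Step 2 and Lemma 6, every run satisfies

$$\mathrm{GFtP}\le\mathrm{OPT}+\eta^*-r\tau+\sum_{i=1}^rD_i. \tag{5}$$

Let $\mathcal F_i$ be the history up to and including the $i$-th acceptance. Averaging Lemma 8 over the possible histories just before the $i$-th acceptance gives $\mathbb E[D_i\mid\mathcal F_{i-1}]\le\gamma\tau$. Since $r\tau\le\eta^*$,

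$$\mathbb E[\mathrm{GFtP}]\le\mathrm{OPT}+\eta^*+(\gamma-1)r\tau\le\mathrm{OPT}+\gamma\eta^* .$$

If $\tau=0$, the tail bound is immediate from (5). Otherwise, since $D_i\in[0,2\tau]$, Hoeffding's lemma gives

$$\mathbb E\big[\exp(\theta(D_i-\gamma\tau))\mid\mathcal F_{i-1}\big]\le\exp(\theta^2\tau^2/2)\qquad(\theta\ge0).$$

Iterating this and applying Markov's inequality with $\theta=\lambda/\tau$ yields

$$\Pr\Big[\sum_iD_i>(\gamma+\lambda)r\tau\Big]\le\exp(-\lambda^2r/2).$$

Outside this event, (5) and $r\tau\le\eta^*$ give $\mathrm{GFtP}\le\mathrm{OPT}+(\gamma+\lambda)\eta^*$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Take an edge $xy$ and $\ell\ge1$ further vertices $z_i$, each incident with two edges $a_i=z_ix$ and $b_i=z_iy$. For $0<\zeta<\varepsilon$, use the following weights.

| Edge | Prediction | True weight |
|---|---|---|
| $xy$ | $1$ | $1$ |
| $a_i$ | $1+\varepsilon-\zeta$ | $1+2\varepsilon-\zeta$ |
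| $b_i$ | $1+\varepsilon$ | $1$ |

The trees $T_0=\{xy,a_1,\dots,a_\ell\}$ and $T^*=\{xy,b_1,\dots,b_\ell\}$ are the unique minimizers. We have $\mathrm{OPT}=\ell+1$ and $\eta=\eta^*=(\ell+1)\varepsilon$.

Order the edges by independent exponential clocks, with rate $\rho$ for each $a_i$ and rate $1$ for all other edges. By memorylessness, this process is $\rho$-balanced. The edge $a_i$ precedes $b_i$ with probability $\rho/(\rho+1)$.

We claim that an $\eta^*$-bounded algorithm almost surely accepts $a_i$ whenever it precedes $b_i$. Suppose instead that, with probability $q>0$, the edge $a_i$ precedes $b_i$ and is rejected. Change $w(b_i)$ to a large number $H$. The same event still has probability $q$, because it is determined before $b_i$ is revealed. On that event the algorithm must accept $b_i$ to connect $z_i$, so its expected cost is at least $qH$.

For $H>w(a_i)$, however, $b_i$ lies in neither the predicted nor the true optimal tree. So $\mathrm{OPT}$ and $\eta^*$ do not depend on $H$. Letting $H\to\infty$ contradicts $\eta^*$-boundedness, which proves the claim.

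In the original instance, a spanning tree containing $j$ of the edges $a_i$ costs $\mathrm{OPT}+j(2\varepsilon-\zeta)$. The expected cost is therefore at least

$$(\ell+1)+\ell\,\frac{\rho}{\rho+1}\,(2\varepsilon-\zeta).$$

Let $\ell\to\infty$ and $\zeta\to0$. ∎

## 5. Proof of Theorem 3

For part (a) we reduce to a stopping game and bound it by the linear programming method of [3]. Games of this kind underlie the limits on robustness for secretary algorithms that are optimal under exact predictions [4, 6]; see also the recent preprint [9]. No novelty is claimed for this technique. We prove the bound we need directly.

### A stopping game

An integer $j\ge0$ is hidden from a player. Items $0,\dots,j$ arrive at independent uniform times in $[0,1]$. The player sees the index and time of each arrival and may stop at most once, at an arriving item. Let $\sigma_j$ be the probability of stopping at item $j$ when the hidden integer is $j$. We write $\mathrm e$ for Euler's number.

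**Lemma 9.** Every randomized strategy satisfies

$$\sum_{j\ge1}\frac15\Big(\frac45\Big)^{j-1}\sigma_j\le\kappa+\frac{1-\sigma_0}{2},
\qquad\text{where }\ \kappa=\frac5{16}\Big(\frac{7-\ln5}{\mathrm e}-1\Big)<0.3073 .$$

*Proof.* Let $\alpha_j(t)$ be the probability, in game $j$, of stopping at item $j$ given that it arrives at time $t$. Thus $\sigma_j=\int_0^1\alpha_j$.

Condition on item $j$ arriving at time $t$. Suppose that item $i<j$ arrives at time $s<t$, and that items $i+1,\dots,j-1$ arrive after $s$. The player's view up to time $s$ is then distributed as in game $i$, so the player stops at item $i$ with probability $\alpha_i(s)$. Stops at different items are disjoint events, and hence

$$\alpha_j(t)+\sum_{i=0}^{j-1}\int_0^t\alpha_i(s)(1-s)^{j-1-i}\,ds\le1 .$$

Put $F=\sum_{j\ge1}\frac15(\frac45)^{j-1}\alpha_j$. Averaging the inequalities with these weights and summing the geometric series gives

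$$F(t)+\int_0^t\frac{\alpha_0(s)+4F(s)}{1+4s}\,ds\le1. \tag{6}$$

Write $v=1+4t$, and define $y(t)=(1-\ln(5/v))^+$ and $Y(t)=\int_t^1y$. Explicitly,

$$Y(t)=\begin{cases}5/(4\mathrm e)& v\le5/\mathrm e,\\ (v/4)\ln(5/v)& v\ge5/\mathrm e.\end{cases}$$

It follows that $y+4Y/v\ge1$ and $0\le Y/v\le1/2$ on $[0,1]$. Multiply (6) by $y(t)$, integrate, and exchange the order of integration:

$$\int_0^1F\,\Big(y+\frac{4Y}v\Big)\,dt+\int_0^1\alpha_0\,\frac Yv\,dt\le Y(0)=\frac5{4\mathrm e}.$$

Consequently,

$$\int_0^1F\,dt\le\frac5{4\mathrm e}-\int_0^1\frac Yv\,dt+\frac{1-\sigma_0}2 .$$

Finally,

$$\int_0^1 \frac Yv\,dt=\frac1{16}\Big[\frac5{\mathrm e}(\ln5-1)+5-\frac{10}{\mathrm e}\Big],$$

and substituting this gives the stated value of $\kappa$. ∎

### Proof of part (a)

**The instances.** Fix integers $k\ge1$, $K\ge2$ and $m>k$, and put $W=3K^k$. Take a path on $m$ vertices whose edges have predicted and true weight $1$. Add a hub joined to all path vertices by $m$ *spokes*. One spoke $f_0$ has prediction $W-1$, and the others have prediction $W$.

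In an instance of *type* $j\in\{0,\dots,k\}$, distinct spokes $f_0,f_1,\dots,f_j$ have true weights $w(f_i)=W-K^i$. All other spokes have true weight $W$. The unique optimal tree is the path together with $f_j$.

For type $0$ we have $\eta=0$, so the algorithm almost surely outputs the optimal tree. For type $j\ge1$ we have $\eta\le K^j/(1-1/K)$. Every non-optimal tree then exceeds $\mathrm{OPT}$ by at least $K^j(1-1/K)$:

- a tree with a single spoke other than $f_j$ loses at least $K^j-K^{j-1}$;
- a tree with several spokes loses at least $W-K^j-1\ge K^j$.

So the algorithm fails to be optimal with probability at most $c'=c\,(1-1/K)^{-2}$.

**The simulation.** A player of the stopping game can simulate the algorithm. Divide $[0,1]$ into $m$ equal slots.

- When item $i$ arrives, present a spoke of weight $W-K^i$.
- When a slot ends without an arrival, present a spoke of weight $W$.
- Use $f_0$ for item $0$. In all other cases use a uniformly random unused spoke other than $f_0$.
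- Insert the path edges according to a uniformly random interleaving chosen in advance.

The player stops at an item if its spoke is the first spoke the algorithm accepts. The player gives up on seeing an index above $k$ or a second item in one slot, or if no spoke is left to present.

For $j\le k$, the probability that two items share a slot is at most $\delta=\binom{k+1}2/m$. Conditioned on this not happening, the simulation is a run on a uniformly chosen type-$j$ instance in uniformly random order. If that run outputs the optimal tree, the player stops at item $j$. Hence $\sigma_0\ge1-\delta$, and $\sigma_j\ge1-c'-\delta$ for $1\le j\le k$.

Lemma 9 now gives

$$\big(1-(4/5)^k\big)(1-c'-\delta)\le\kappa+\delta/2 .$$

Let $m\to\infty$, then $K\to\infty$, then $k\to\infty$. We obtain $c\ge1-\kappa>0.6927$. ∎

### Proof of part (b)

Take a path on three vertices whose edges have predicted and true weight $1$. Add $\ell$ vertices, joining the $i$-th to the three path vertices by edges $o_i,a_i,b_i$. Their predictions are $10+\zeta$, $10$ and $10.5$, respectively, where $0<\zeta<1/2$. Present the path edges first, then all $o_i$, then all $a_i$, and then all $b_i$.

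With exact predictions, the algorithm must be optimal. So as long as it has seen no error, it almost surely accepts the path edges and rejects every $o_i$.

Now set $w(o_i)=10+\zeta$ and $w(a_i)=11$ for all $i$. The algorithm must accept exactly one of $a_i,b_i$ for each $i$. Let $q$ be the expected fraction of the edges $a_i$ that it accepts. This does not depend on the weights of the $b_i$, which arrive later. Consider two ways to complete the instance.

- If all $w(b_i)=11.5$, the expected excess over $\mathrm{OPT}$ is $\ell(3/2-q/2-\zeta)$.
- If all $w(b_i)=9.5$, the expected excess is $3q\ell/2$.

In both cases $\eta\le\ell+2$. Averaging the two guarantees with weights $3/4$ and $1/4$ gives

$$c(\ell+2)\ge\ell\,(9/8-3\zeta/4).$$

Let $\ell\to\infty$ and $\zeta\to0$. ∎

## 6. What remains open

The ratio of GFtP is now determined exactly, as is the best coefficient of $\eta^*$ over all algorithms. For the original measure $\eta$ in uniformly random order, the best coefficient over all algorithms lies between $0.6927$ and $1$. This paper does not determine it. By Theorem 2, an algorithm with coefficient below $1$ cannot have any guarantee in terms of $\eta^*$.

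## References

1. M. Berg, J. Boyar, L. M. Favrholdt, K. S. Larsen. Online minimum spanning trees with weight predictions. WADS 2023; arXiv:2302.12029.
2. H. Beyhaghi, T. Z. He, C. Musco. Constrained online selection with predictions: matroid secretary, knapsack, and matching. arXiv:2611.29952, 2026.
3. N. Buchbinder, K. Jain, M. Singh. Secretary problems via linear programming. *Mathematics of Operations Research*, 2014.
4. D. Choo, C. K. Ling. A short note about the learning-augmented secretary problem. Preprint, 2024.
5. S. Ehsani, M. Hajiaghayi, T. Kesselheim, S. Singla. Prophet secretary for combinatorial auctions and matroids. SODA 2018.
6. K. Fujii, Y. Yoshida. The secretary problem with predictions. *Mathematics of Operations Research*, 2024.
7. R. Kleinberg, S. M. Weinberg. Matroid prophet inequalities. STOC 2012.
8. W. Ogryczak, A. Tamir. Minimizing the sum of the $k$ largest functions in linear time. *Information Processing Letters*, 2003.
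9. Secretary with predictions: optimal robustness under perfect consistency. arXiv:2612.14669, 2026.
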